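\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\M{\mathbb M}
\def\Q{\mathbb Q}
\def\U{\mathcal U}
\def\G{\mathcal G}
\def\D{\mathcal D}
\def\B{\mathcal B}
\def\C{\mathcal C}
\def\T{\mathcal T}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\ang}{ang}

\begin{document}

\title[Optimal trajectories for the area of the convex hull]{Stability, fluctuations and selection of the optimal trajectories for the area of the convex hull of a random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A planar random walk of $n$ steps whose convex hull is conditioned to have area at least $an^2$ follows, up to $o(n)$, some solution of an inhomogeneous isoperimetric problem. These solutions were found by Vysotsky. We strengthen his theorem in three ways. We prove a stability inequality for the isoperimetric problem, with the optimal exponent. We show that the conditioned walk deviates from an optimal trajectory by order $\sqrt n$, and find the Gaussian limit of the deviation. For symmetric walks, which have an optimal trajectory in every direction, we compute the limit law of the direction actually taken.
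\end{abstract}

\maketitle

\section{Introduction}
Consider a planar random walk $S_k=X_1+\dots+X_k$, $S_0=0$, whose i.i.d.\ increments have an everywhere finite cumulant generating function $K(u):=\log\E e^{u\cdot X_1}$. Let $A_n$ be the area of the convex hull of $S_0,\dots,S_n$. By Akopyan and Vysotsky~\cite{AV}, the large deviations of $A_n/n^2$ are governed by
\begin{equation}\label{eq:J}
\mathcal J_A(a):=\min\{I_C(h):h\in AC_0[0,1],\ A(h)=a\},\qquad I_C(h):=\int_0^1I(h'(t))\,dt .
\end{equation}
Here $I$ is the convex conjugate of $K$, the space $AC_0[0,1]$ consists of absolutely continuous curves starting at $0$, and $A(h)$ is the area of the convex hull of $h$. The sub-level sets of $I_C$ are compact in the uniform norm $\|\cdot\|$, and $\mathcal J_A$ increases strictly where it is finite.

Vysotsky~\cite[Theorem~1]{V} solved \eqref{eq:J} for increments not confined to a half-plane: each minimizer is a rotated and rescaled arc of a level curve of $K$. Consequently, given $A_n\ge an^2$, the walk is within $o(n)$ of $n$ times one of these arcs. This does not say how close the walk is to the arc. Nor does it say which arc is used, although for symmetric increments the minimizers form two circles. We answer the first question in general and the second for symmetric increments. Both answers rest on a quantitative form of Vysotsky's theorem.

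The main obstacle is that the area of the hull is not a smooth functional. The walk makes excursions of duration $n^{2/3}$ and depth $n^{1/3}$ into its hull. Replacing $A_n$ by the signed area therefore changes the relevant exponential weights by a factor $e^{O(n^{1/3})}$, whereas we need precision $1+o(1)$. We never evaluate this factor. Instead we show that it is insensitive to a sparse resampling of the increments, which is nevertheless able to shift the path by $\sqrt n$.

The closest earlier result on fluctuations is the invariance principle of Dobrushin and Hryniv~\cite{DH} for a one-dimensional walk conditioned on the area under its graph, which is a linear functional. The exponents $2/3$ and $1/3$ are familiar from the work of Hammond and Peres~\cite{HP}, Hammond~\cite{H}, and D'Alimonte and Panis~\cite{DP} on curves conditioned on the enclosed area. We borrow from that work the idea of resampling a piece of the path, and from~\cite{DKS} the use of polygonal skeletons. For the homogeneous problem of Busemann~\cite{B}, sharp stability is known in all dimensions, by Figalli, Maggi and Pratelli~\cite{FMP}. In our problem the functional is inhomogeneous, the curves are open, and the parametrization has to be controlled too.

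\section{The main results}
We fix $a$ and assume throughout that one of the following holds:
\begin{enumerate}[label=(H\arabic*)]
\item the convex hull of the support of $X_1$ is $\R^2$, and $a>0$;
\item $X_1\stackrel d=-X_1$ is not supported on a line, and $0<a<a_{max}$.
\end{enumerate}
These are the two-dimensional settings of Theorem~1 and Proposition~1 in~\cite{V}. The constant $a_{max}$ is recalled below.

Write $u^\bot$ for the counterclockwise rotation of $u$ by $\pi/2$. For $g\in AC_0[0,1]$ put
\[
\tilde A(g):=\tfrac12\int g^\bot\cdot g',\qquad N[g]:=\big(g-\tfrac12g(1)\big)^\bot,\qquad \D(g):=\int\min(|g'|,|g'|^2),
\]
where unmarked integrals are over $[0,1]$. The signed area $\tilde A$ satisfies
\begin{equation}\label{eq:expand}
\tilde A(g+w)=\tilde A(g)+\int N[g]\cdot w'+\tilde A(w).
\end{equation}
The time reversal $\check g(t):=g(1)-g(1-t)$ preserves $A$, $I_C$ and $\D$.

For an angle $\theta$ let $e=e_\theta:=(\cos\theta,\sin\theta)$. For $\alpha>0$ let $E(\alpha,\theta)$ be the area of $\{u:K(u)\le\alpha,\ u\cdot e\ge0\}$, and let $\lambda:=\partial_\alpha E$. Let $u(t)$ solve $u'=\lambda\nabla K(u)^\bot$, starting from the point of $K^{-1}(\alpha)$ on the ray $-e^\bot\R_+$. By the coarea formula, it reaches the opposite ray at time $1$. The convex curve
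\[
h(t):=\int_0^t\nabla K(u(s))\,ds=-\lambda^{-1}(u(t)-u(0))^\bot
\]
ends on the ray $e\R_+$ and has $A(h)=\tilde A(h)=E/\lambda^2$. This area increases strictly with $\alpha$ (Lemma~\ref{lem:var}), and in (H2) $a_{max}$ is its limit as $\alpha\to\infty$.

Whenever possible, choose $\alpha$ so that $A(h)=a$. Denote the resulting curve by $h_\theta$, and put
\[
j(\theta):=I_C(h_\theta),\qquad \Theta_0:=\{\theta:j(\theta)=\mathcal J_A(a)\}.
\]
We use $\alpha,\lambda,u$, $N:=N[h_\theta]$ and $\Sigma:=\nabla^2K(u)$ for the associated objects, adding the index $\theta$ when needed. Under (H1), Theorem~1 of \cite{V} says that
\begin{equation}\label{eq:V}
\text{the minimizers in \eqref{eq:J} are the curves $h_\theta$ and $\check h_\theta$ with $\theta\in\Theta_0$.}
\end{equation}
Under (H2), the paper \cite{V} gives one minimizer of this form. We check in the Appendix that \eqref{eq:V} remains true, with $\Theta_0$ the whole circle.

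\begin{theorem}\label{thm:stab}
The set $\Theta_0$ is finite or is the whole circle. There is a $c>0$ such that every $g\in AC_0[0,1]$ with $A(g)\ge a$ satisfies
\[
I_C(g)\ge\mathcal J_A(a)+c\min_{\theta\in\Theta_0}\min\big(\D(g-h_\theta),\D(g-\check h_\theta)\big).
\]
\end{theorem}

To describe the fluctuations, consider the symmetric bilinear form
\[
\la\phi,w\ra_\theta:=\int\big(\Sigma^{-1}\phi'-\lambda N[\phi]\big)\cdot dw
\]
and the spaces
\[
\bar H_\theta:=\Big\{w\in AC_0[0,1]:w'\in L^2,\ \int N\cdot w'=0\Big\},\qquad H_\theta:=\{w\in\bar H_\theta:w(1)\in e\R\}.
\]
We will see that the form makes $H_\theta$ a Hilbert space. Let $g_n$ be the linear interpolation of $g_n(k/n)=S_k/n$, and put
\[
\theta_n:=\arg S_n,\qquad Z_n:=\sqrt n\,(g_n-h_{\theta_n}),\qquad \xi_n:=(A_n-an^2)/n,
\]
with $Z_n:=0$ if $h_{\theta_n}$ is undefined. Reversing the order of the increments exchanges the two orientations of the path. It therefore suffices to study
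\[
\P_n^+:=\P\big(\,\cdot\mid A_n\ge an^2,\ g_n(\tfrac12)^\bot\cdot g_n(1)>0\big).
\]

\begin{theorem}\label{thm:clt}
1. Under $\P_n^+$, the triples $(\theta_n,Z_n,\xi_n)$ are tight, with $Z_n$ regarded in the uniform norm. Every limit point $(\vartheta,Z,\xi)$ has $\vartheta\in\Theta_0$. Given $\vartheta$, the variables $Z$ and $\xi$ are independent, $\xi$ is exponential with rate $\lambda_\vartheta$, and $Z$ is the centred Gaussian process with Cameron--Martin space $(H_\vartheta,\la\cdot,\cdot\ra_\vartheta)$.

2. If $\Theta_0=\{\theta\}$ and $j''(\theta)>0$, then $\sqrt n(g_n-h_\theta)$ converges weakly to the centred Gaussian process with Cameron--Martin space $(\bar H_\theta,\la\cdot,\cdot\ra_\theta)$.
\end{theorem}

\begin{theorem}\label{thm:dir}
Assume (H2), so that $\alpha$ does not depend on $\theta$. Under $\P_n^+$, the point where the ray $-S_n^\bot\R_+$ meets $K^{-1}(\alpha)$ converges weakly to the law proportional to
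\[
\frac{\Lambda(u)^2}{|\nabla K(u)|}\,\sigma(du),\qquad
\Lambda(u):=\exp\Big(\sum_{k\ge1}\frac{e^{-\alpha k}}k\,\E\big(1-e^{u\cdot S_k}\big)^+\Big),
\]
where $\sigma$ is arc length on $K^{-1}(\alpha)$. In particular, $(\theta_n,Z_n,\xi_n)$ converges weakly.
\end{theorem}

We make three comments.
\begin{enumerate}[leftmargin=*,label=\alph*)]
\item The square in $\D$ cannot be replaced by a smaller power. Indeed, a smooth area-preserving perturbation of size $t$ costs $O(t^2)$, by \eqref{eq:F} below.
\item Part~1 of Theorem~\ref{thm:clt} needs no uniqueness or non-degeneracy of the minimizers. All three theorems cover lattice and non-lattice increments alike.
\item If $\Theta_0$ is finite with several points, we do not find their limiting probabilities. We also do not treat increments supported on a line.
\end{enumerate}

Here are two examples.
\begin{enumerate}[leftmargin=*,label=\alph*)]
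\item Let $X_1$ be Gaussian with identity covariance and mean $\mu\ne0$. Then $\Theta_0=\{\arg\mu\}$ by \cite{AV}, and Lemma~\ref{lem:var} gives $j''=|\mu||h(1)|>0$ there. So Part~2 of Theorem~\ref{thm:clt} applies.
\item The simple random walk on $\mathbb Z^2$ satisfies (H2) for $a<1/8$. As $a\to1/8$, we have $\log\Lambda\sim e^{-\alpha}/4$ on the axes and $\log\Lambda\sim e^{-\alpha}/2$ on the diagonals. Thus the factor $\Lambda^2$, which comes from the first and last few steps of the walk, is in general not constant.
\end{enumerate}

Sections~\ref{sec:var} and~\ref{sec:poly} are deterministic. Sections~\ref{sec:loc} and~\ref{sec:shift} contain the two probabilistic lemmas, and the theorems are proved in Section~\ref{sec:proofs}. The positive constants $c,C$ may change from line to line.

\section{The second variation lemma}\label{sec:var}
Define $\beta=\beta_\theta$ by $u(0)+u(1)=2\beta e^\bot$. Then $h=h_\theta$ satisfies
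\begin{equation}\label{eq:EL}
\nabla I(h')=u=\lambda N+\beta e^\bot,\qquad \nabla^2I(h')=\Sigma^{-1}.
\end{equation}
It is convenient to use $I_*(v):=\max_{|u|\le\rho_0}(u\cdot v-K(u))$ with a large fixed $\rho_0$. This convex function satisfies $\max(0,|v|-C)\le I_*(v)\le I(v)$. It equals $I$ near all the values $h_\theta'(t)$ considered below. Put
\[
\B(w):=\int\big[I_*(h'+w')-I_*(h')-u\cdot w'\big].
\]
By convexity and \eqref{eq:EL}, the integrand is at least $c\min(|w'|,|w'|^2)$. For $g=h+w$, equalities \eqref{eq:expand} and \eqref{eq:EL} give
\begin{equation}\label{eq:F}
\int I_*(g')-j(\theta)-\lambda(\tilde A(g)-a)=\B(w)-\lambda\tilde A(w)+\beta e^\bot\cdot w(1).
\end{equation}

\begin{lem}\label{lem:var}
a) We have $\partial_\alpha(E/\lambda^2)>0$ and $j'=\beta|h(1)|$. The set $\Theta_0$ is finite or is the circle.

b) On a compact neighbourhood $\Theta$ of $\Theta_0$ we have $|\beta|\le C\sqrt{j-\mathcal J_A(a)}$ and, for $w'\in L^2$,
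\begin{equation}\label{eq:coerc}
\la w,w\ra+C\Big(\int N\cdot w'\Big)^2+C(e^\bot\cdot w(1))^2\ge c\int|w'|^2 .
\end{equation}
If $\theta\in\Theta_0$ and $j''(\theta)>0$, the form is coercive on $\bar H_\theta$.

c) Let $\phi^*:=\partial_ah_\theta$ and $\varkappa:=\partial_a\lambda_\theta$. Then $\phi^*(1)\in e\R$ and $\int N\cdot d\phi^*=1$. If $w(1)\in e\R$, then $\la\phi^*,w\ra=\varkappa\int N\cdot dw$.
\end{lem}

\begin{proof}
On a given sub-level set of $K$, the function $K-\kappa K^2$ is convex for small $\kappa>0$. By the Brunn--Minkowski inequality, $\sqrt E$ is a concave function of $\alpha-\kappa\alpha^2$. As $\partial_\alpha E>0$, we get $\partial_\alpha^2\sqrt E<0$. This is the first claim, because $E/\lambda^2=(2\partial_\alpha\sqrt E)^{-2}$.

Hence $h_\theta$ is defined on an open set of $(a,\theta)$ and is real-analytic in these parameters. The set of minimizers is compact, so $\Theta_0$ is compact by \eqref{eq:V}. Being the zero set of the analytic function $j-\mathcal J_A(a)$, it is finite or contains a component of the domain of $j$. A compact component is the whole circle.

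Differentiating $\tilde A(h_\theta)=a$ gives $\partial_\theta h\in\bar H_\theta$. Therefore $j'=\int u\cdot\partial_\theta h'=\beta|h(1)|$. The bound on $\beta$ follows since $j-\mathcal J_A(a)$ is smooth and non-negative. Differentiating $\tilde A(h_\theta)=a$ and \eqref{eq:EL} in $a$ gives c).

Let $\theta\in\Theta_0$, so that $\beta=0$, and let $w\in\bar H_\theta$ be smooth. Rescale $h+tw$ by a factor $1+O(t^2)$ to have signed area $a$. For small $t$ this curve and its chord form a simple loop, so its hull has area at least $a$. Then \eqref{eq:F} yields $\la w,w\ra\ge0$. By density this holds on $\bar H_\theta$.

Suppose that $w\in H_\theta$ and $\la w,w\ra=0$. Then $w$ is orthogonal to $\bar H_\theta$, so $y:=\Sigma^{-1}w'$ equals $\lambda N[w]+\nu N$ for a real $\nu$. Thus
\[
y'=\lambda(\Sigma y)^\bot+\nu(h')^\bot,\qquad y(0),y(1)\in e^\bot\R .
\]
Allowing $\nu$ to vary, the solutions of this equation with $y(0)\in e^\bot\R$ are $c_1\partial_\alpha u(t)+c_2tu'(t)$. We have $\partial_\alpha u(1)\in e^\bot\R$ and $u'(1)\notin e^\bot\R$. Hence $c_2=0$ and $w=c_1\partial_\alpha h$. Now $0=\int N\cdot w'=c_1\partial_\alpha(E/\lambda^2)$, so $w=0$.

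The form is a compact perturbation of a coercive one, and we have shown that it is positive definite on $H_\theta$. This gives \eqref{eq:coerc} on $\Theta_0$, and nearby by continuity. Finally, differentiating \eqref{eq:EL} at $\theta\in\Theta_0$ shows that $\partial_\theta h$ is orthogonal to $H_\theta$ and that $\la\partial_\theta h,\partial_\theta h\ra=j''(\theta)$.
\end{proof}

All estimates below are uniform in $\theta\in\Theta$.

\section{The polygon lemmas}\label{sec:poly}
A \emph{partition} is a set $\tau=\{\tau_0<\dots<\tau_k\}\subset[0,1]$, and its \emph{gaps} are the intervals $(\tau_{i-1},\tau_i]$. Let $\tilde A_\tau(g)$ be the signed area of the closed polygon $g(\tau_0),\dots,g(\tau_k)$. We will use a consequence of the theorem of Sas~\cite{Sas}: at most $m$ suitably chosen vertices of a convex polygon span at least the fraction $1-C/m^2$ of its area.

\begin{lem}\label{lem:poly}
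There is an $\eta\in(0,\min|h'|)$ such that the following holds for small $\delta$ and $0\le d\le2\delta$. Let $g\in AC_0[0,1]$ be piecewise linear, and let $w=g-h_\theta$ satisfy $\|w\|\le\delta$ and $|w(t)-w(s)|\le\eta|t-s|+d$ for all $s,t$.

a) For every $m\ge\delta^{-1/2}$ there is a partition $\tau$ of at most $Cm$ break times of $g$ such that the $g(\tau_i)$ are vertices of the hull in counterclockwise order, $\tau_0$ and $1-\tau_k$ are at most $Cd$, all gaps are at most $C\sqrt\delta$, and
\[
0\le A(g)-\tilde A_\tau(g)\le Cd\sqrt\delta+Cm^{-2}.
\]

b) If $\tau$ is any partition with $\tau_0$, $1-\tau_k$ and all gaps at most $\eta$, then $\tilde A_\tau(g)\le A(g)+Ckd^2$.

c) For such a $\tau$, inserting the time of a vertex of the hull into a gap of length $\ell$ decreases $\tilde A_\tau(g)$ by at most $Cd(\ell+d)$.
\end{lem}

\begin{proof}
Let $\ang$ be the polar angle about the centroid $O$ of the hull of $h$, chosen continuously along curves. It grows along $h$ at a rate bounded below, and its total increment is less than $2\pi$. So for small $\eta$ and all $s<t$,
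\begin{equation}\label{eq:ang}
\ang g(t)-\ang g(s)\ge c(t-s)+c|g(t)-g(s)|-Cd .
\end{equation}

a) If $\nu$ is the outer normal at $h(t)$, then $\nu\cdot(h(t)-h(s))\ge c(t-s)^2$ for all $s$. Maximizing $\nu\cdot g$, we find a vertex whose time is within $C\sqrt\delta$ of $t$.

List the vertices $p_0,\dots,p_l$ by increasing angle, with times $t_0,\dots,t_l$. The edge $p_lp_0$ is close to the chord of $h$, which is transversal to $h'(0)$. For its inner normal $\nu$ we therefore have
\[
0\ge\nu\cdot(p_0-g(0))\ge(c-\eta)t_0-d .
\]
Hence $t_0\le Cd$, and similarly $1-t_l\le Cd$.

Keep $p_0$. Going through the list, keep a vertex if its time exceeds the last kept time and is at most $t_l$. Then $p_l$ is kept. By \eqref{eq:ang}, a discarded vertex is within angle $Cd$ of the preceding or of the following kept vertex. It is thus within $Cd$ of that vertex in both space and time. In particular, the gaps between kept times are at most $C\sqrt\delta$.

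Suppose the exterior angles at the vertices discarded between two kept ones sum to $\omega$. The cap cut off has width at most $C\sqrt\delta$ and height at most $Cd\omega$. The total area lost is therefore at most $Cd\sqrt\delta$. To reduce the number of points, retain only the vertices given by Sas's theorem, the first and last ones, and the ends of the gaps containing a multiple of $1/m$.

b) Any point $x$ of the closed polygon and any later point $y$ satisfy
\[
\ang y-\ang x\ge c|y-x|-Cd .
\]
Indeed, by \eqref{eq:ang} this holds for vertices and within each edge corresponding to a gap. It also holds within the closing edge, and a stretch of at most one lap splits into five such pieces. So all crossings of a given ray from $O$ are within $Cd$ of each other. Their signed number is one. An edge along which the angle decreases subtends an angle at most $Cd$. The claim follows by writing $\tilde A_\tau(g)=\frac12\oint|x-O|^2\,d\ang x$.

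c) Let $p$ be the vertex and $\nu$ the counterclockwise unit vector along a support line at $p$. Write the two ends of the gap as $p+x_i\nu+y_i(O-p)$, $i=1,2$. Then $0\le y_i\le C(\ell+d)$. By \eqref{eq:ang}, $x_1\le Cd$ and $x_2\ge-Cd$. The area changes by a bounded positive multiple of $x_2y_1-x_1y_2$.
\end{proof}

\begin{lem}\label{lem:stab}
There is a $\delta_0>0$ such that every $g\in AC_0[0,1]$ within uniform distance $2\delta_0$ of $\{h_\theta:\theta\in\Theta_0\}$ satisfies, with $\theta:=\arg g(1)$,
\[
\int I_*(g')\ge j(\theta)+\lambda(A(g)-a)-C(A(g)-a)^2+c\D(g-h_\theta).
\]
\end{lem}

\begin{proof}
In this proof $o(\cdot)$ refers to $\delta_0\to0$.

Step 1. For any $w$ with $\D(w)$ small enough,
\begin{equation}\label{eq:signed}
\B(w)-\lambda\tilde A(w)+C\Big(\int N\cdot w'\Big)^2+C(e^\bot\cdot w(1))^2\ge c\B(w).
\end{equation}
To see this, split $w=w_1+w_2$, where $w_1'=w'\mathbf 1_{\{|w'|\le\kappa\}}$. Then $\B(w)=\B(w_1)+\B(w_2)$. For a small fixed $\kappa$, Taylor's formula and \eqref{eq:coerc} give \eqref{eq:signed} for $w_1$. We have $\int|w'|\le2\sqrt{\D(w)}$ and $\int|w_2'|\le\D(w)/\kappa$. So passing from $w_1$ to $w$ changes the three quadratic terms by $O(\D(w)^{3/2})$, which is absorbed by $c\B(w)$.

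Step 2. Let $w=g-h_\theta$ and $\D=\D(w)$. By approximation we may take $g$ piecewise linear. Both $\int u\cdot w'$ and $A(g)-a$ are $O(\delta_0)$, so the claim follows from $\B(w)\ge c\D$ if $\D>\sqrt{\delta_0}$.

Otherwise apply Lemma~\ref{lem:poly}a with $\delta=2\sqrt\D$, $d=\D/\eta$ and a large $m$. This gives $A(g)=\tilde A_\tau(g)+o(\D)$, and the set $T:=[0,\tau_0]\cup[\tau_k,1]$ has measure $O(\D)$. Define $\hat g=h+\hat w$ by letting $\hat g'$ be $h'$ on $T$ and the average of $g'$ on each gap. The gaps are $o(1)$, so $\D(\hat w)=o(1)$. Also $\hat w(1)=w(1)+O(\D)$, and by \eqref{eq:expand},
\[
\tilde A(\hat g)=A(g)+\int_TN\cdot h'+o(\D).
\]
In particular, $\int N\cdot\hat w'=A(g)-a+O(\D+\D(\hat w))$. Put
\[
G_1:=\int_{T^c}\big(I_*(g')-I_*(\hat g')\big),\qquad G_2:=\int_T\big(I_*(g')+\alpha\big).
\]
Both are non-negative, the first by Jensen's inequality. Since $\beta=o(1)$, we have $\lambda N\cdot h'-I_*(h')=\alpha+o(1)$. Applying \eqref{eq:F} and \eqref{eq:signed} to $\hat g$ gives
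\begin{multline*}
\int I_*(g')-j(\theta)-\lambda(A(g)-a)+C(A(g)-a)^2\\ \ge c\B(\hat w)+G_1+G_2-o(\D).
\end{multline*}

Step 3. It remains to show that $\D\le C(\B(\hat w)+G_1+G_2)$. The part of $\D$ coming from $T$ is at most $CG_2$, because $I_*(v)+\alpha\ge c(1+|v|)$. The part of $\B(w)$ coming from $T^c$ equals
\[
\B(\hat w)+G_1-\int_{T^c}u\cdot(w'-\hat w').
\]
On a gap of length $\ell$, the function $w'-\hat w'$ has mean zero. So this gap contributes at most $C\ell\int(|w'|+|\hat w'|)$ to the last integral in absolute value. For $\ell\le\kappa$ we have $\ell|x|\le\kappa\min(|x|,|x|^2)+\ell^2/\kappa$. Moreover, $\sum\ell^3\le C\D(\hat w)$, since $\hat g'$ is constant on gaps and $h''\neq0$. The last integral is thus bounded by $C\kappa\D+C\B(\hat w)/\kappa$. Take $\kappa$ small.
\end{proof}

\section{The localization lemma}\label{sec:loc}
We first soften the conditioning. Let $\U$ be the event that $g_n$ is at distance less than $\delta_0$ from $\{h_\theta:\theta\in\Theta_0\}$. Fix a large constant $B>\max|\varkappa|+1$, and put
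\[
\Psi:=\exp(\lambda_{\theta_n}\xi_n-B\xi_n^2/n),\qquad \mathcal Z:=\E[\Psi;\U],\qquad d\M:=\mathcal Z^{-1}\Psi\mathbf 1_\U\,d\P .
\]
Decreasing $\delta_0$, we may assume that $\partial_\xi\log\Psi\ge\lambda/2$ for all values of $\xi_n$ possible on $\U$.

For $\theta\in\Theta$ put $W_k^\theta:=S_k-nh_\theta(k/n)$. For an interval of steps $J=(s,t]$, let $\osc_JW$ be the diameter of $\{W_s,\dots,W_t\}$. Let $u_i$ and $N_i$ be the averages of $u$ and $N$ over $((i-1)/n,i/n]$. Let $\P_\theta$ be the law under which the $X_i$ are independent and tilted by $e^{u_i\cdot x-K(u_i)}$. Then
\begin{equation}\label{eq:tilt}
\frac{d\P}{d\P_\theta}=\exp\Big(-nj(\theta)-n\int u\cdot(g_n-h_\theta)'+o(1)\Big).
\end{equation}
By Doob's inequality,
\begin{equation}\label{eq:Doob}
\E_\theta\exp(t\osc_JW^\theta)\le Ce^{Ct^2|J|},\qquad 0\le t\le1 .
\end{equation}

\subsection*{Tame paths and cuts}
From now on partitions consist of integers, and Lemma~\ref{lem:poly} is used after scaling by $n$. Call a path \emph{tame} if, for some $\theta\in\Theta$ and all $k,l$,
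\[
|W_k^\theta|\le n^{0.7},\qquad |W_k^\theta-W_l^\theta|\le\eta|k-l|+\log^5n .
\]
The \emph{value} of a partition $\tau$ is $\tilde A_\tau(S)/n$ minus a penalty of $n^{-0.6}$ per gap. Let $\mathsf a[s,t]$ be the largest value of a partition from $s$ to $t$ with gaps at most $n^{0.9}$. For a set of \emph{cuts} $\T=\{t_1<\dots<t_l\}$, with $t_0:=0$ and $t_{l+1}:=n$, put
\begin{equation}\label{eq:cuts}
\xi^\T:=\sum_{i=0}^l\mathsf a[t_i,t_{i+1}]+\frac1n\tilde A_{\T\cup\{0,n\}}(S)-an .
\end{equation}
Thus $\xi^\T+an$ is the largest value of such a partition from $0$ to $n$ that contains $\T$.

For a tame path, let $\tau^*$ be a fixed choice of the partition in Lemma~\ref{lem:poly}a with $m=n^{0.55}$, with $0$ and $n$ added. Its gaps are $O(n^{0.85})$. With $k_0:=\lceil\log^6n\rceil$, put
\[
R:=\max_{0\le k\le k_0}\big(-N(0)\cdot S_k\big)+\max_{0\le k\le k_0}\big(-N(1)\cdot(S_n-S_{n-k})\big).
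\]
On tame paths $0\le R\le Ck_0$, and the choice of $\theta$ affects $R$ by $o(1)$. We claim that, uniformly over tame paths,
\begin{equation}\label{eq:tame}
\xi_n=\xi^\varnothing+R+o(1)=\tilde A_{\tau^*}(S)/n-an+R+o(1).
\end{equation}
Indeed, adding or deleting points of $(0,k_0]$ changes $\tilde A_\tau(S)$ by $o(n)$. Moving the first point from $0$ to $k\le k_0$ changes it by $-nN(0)\cdot S_k+o(n)$. The same holds at the other end. Lemma~\ref{lem:poly}b, whose error is covered by the penalty, then gives $\xi^\varnothing+R\le\xi_n+o(1)$. Lemma~\ref{lem:poly}a bounds $\xi_n$ by the last expression in \eqref{eq:tame}. That expression is at most $\xi^\varnothing+R+o(1)$, because the penalty of $\tau^*$ is $o(1)$.

\subsection*{Good paths}
Put
\[
\eps:=10^{-3},\qquad \Omega:=n^{2/3+\eps},\qquad L:=n^{2/3+2\eps},\qquad D:=n^{1/3+8\eps}.
\]
Define $\Theta_r:=\{\theta\in\Theta:j(\theta)-\mathcal J_A(a)\le(r/n)^2\}$ and the \emph{cells} $\C_\theta(r):=\{\max_k|W_k^\theta|\le r\}$. Let $\G$ be the event that $W=W^{\theta_n}$ has the following properties:
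\begin{enumerate}[label=(G\arabic*)]
\item $\theta_n\in\Theta_\Omega$ and $\max_k|W_k|\le\Omega$;
\item $|W_k-W_l|\le\frac12\eta|k-l|+\log^2n$ for all $k,l$;
\item the gaps of $\tau^*$ are at most $L$, and $\osc_JW\le D$ whenever $|J|\le L$;
\item $\big|\sum_{i\le k}\big((W_i-W_{i-1})^{\otimes2}-\Sigma(i/n)\big)\big|\le n^{0.9}$ for all $k$.
\end{enumerate}
Replacing $\theta_n$ by any $\theta=\theta_n+O(\Omega/n)$ changes the slope in (G2) by $o(1)$ and the other bounds by constant factors. We call a quantity \emph{negligible} if it is $O(n^{-k})$ for every $k$.

\begin{lem}\label{lem:loc}
a) We have $\mathcal Z\ge\P(\xi_n\ge0,\U)\ge\exp(-n\mathcal J_A(a)-n^{1/3}\log^4n)$ for large $n$.

b) Let $n^{2/3}\le r\le\Omega$ and $\theta\in\Theta_r$. Given $C_0$, let $\mathcal E$ be the part of $\C_\theta(C_0r)$ where (G2) holds. There is a $C_1$ such that, for $C_1r\le\ell\le n^{0.9}$ and $|J|\le\ell$,
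\begin{align*}
\M(\mathcal E,\ \text{a gap of $\tau^*$ meeting $J$ exceeds }\ell)&\le C_Je^{-c\ell^3/n^2}\,\M(\C_\theta(Cr)),\\
\M(\mathcal E,\ \text{no such gap},\ \osc_JW^\theta\ge y\sqrt\ell)&\le C_Je^{C\ell^3/n^2-y}\,\M(\C_\theta(Cr)).
\end{align*}
Here $C_J=C$ if $J\subset[n^{0.9},n-n^{0.9}]$, and $C_J=e^{Ck_0}$ otherwise.

c) The probability $\M(\G^c)$ is negligible. On $\G$, for $\theta=\theta_n+O(\Omega/n)$,
\begin{equation}\label{eq:linear}
\xi_n=n\int N\cdot(g_n-h_\theta)'+O(n^{0.35}).
\end{equation}
\end{lem}

\begin{proof}
Let $m:=\lceil n^{1/3}\rceil$, and write $g_\tau$ for the interpolation of $g_n$ along a partition $\tau$.

Step 1. Part a). Take $\theta\in\Theta_0$ and a partition $\tau$ of $[0,n]$ into $m$ nearly equal gaps. Outside a $\P_\theta$-negligible event, $W^\theta$ oscillates by at most $m\log n$ on each gap. Lemma~\ref{lem:poly}b with $d=0$ and \eqref{eq:expand} then give
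\[
A(g_n)\ge\tilde A(g_\tau)=a+\int N\cdot(g_n-h_\theta)'+O(n^{-1}m\log^2n).
\]
By the Berry--Esseen theorem, $n\int u\cdot(g_n-h_\theta)'$ lies in $[m\log^3n,2m\log^3n]$ with $\P_\theta$-probability at least $n^{-1/6}$. Since $u=\lambda N$, Part a) follows from \eqref{eq:tilt}.

Step 2. Property (G1). On $\U$, enlarge the above partition by the times of $m$ vertices from Sas's theorem and by a time maximizing $|W^{\theta_n}_k|$. Then $A(g_\tau)=A(g_n)+O(m^{-2})$. For large $B$, Lemma~\ref{lem:stab} gives
\[
n\int I_*(g_\tau')\ge nj(\theta_n)+\log\Psi+\frac cn\max_k|W^{\theta_n}_k|^2-Cm .
\]
A gap $(s,t]$ contributes $\max_{|u|\le\rho_0}(u\cdot(S_t-S_s)-(t-s)K(u))$ to the left side. On $\U$, restricting $u$ to a net of $O(n^2)$ points lowers this by at most $1$. So for each fixed $\tau$, the exponential of the left side has expectation at most $n^{Cm}$ on $\U$. Summing over the at most $n^{Cm}$ partitions and using Part a), we get
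\[
\M\Big[\exp\Big(n(j(\theta_n)-\mathcal J_A(a))+\frac cn\max_k|W_k^{\theta_n}|^2\Big)\Big]\le\exp(2m\log^4n).
\]
Hence (G1) fails with negligible probability. We can cover (G1) by $O(n)$ cells $\C_\theta(C\Omega)$ with $\theta\in\Theta_\Omega$. From now on we work in one cell $\C_\theta(C_0r)$ and write $W=W^\theta$.

Step 3. Resampling. The density of $\M$ with respect to $\P_\theta$ is proportional to $e^H\mathbf 1_\U$, where $H:=\log\Psi-\sum u_i\cdot X_i$. Let $J$ be a union of at most three intervals. Let $X^\circ$ agree with $X$ outside $J$, and mark its functionals by $\circ$. Call $X^\circ_J$ \emph{typical} if $\sum_J|X_i^\circ|\le C|J|$ and if, on each interval, $W^\circ$ satisfies (G2) and oscillates by at most $C\sqrt{|J|}$. This has $\P_\theta$-probability at least $1/2$, and it implies $X^\circ\in\C_\theta(Cr)\subset\U$.

Suppose that $H-H^\circ\le\Xi(X_J)$ for all $X$ in a subset $\mathcal F$ of the cell and all typical $X_J^\circ$. Suppose also that $\mathcal F$ implies an event $\mathcal F_J$ determined by $X_J$. By Fubini's theorem,
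\begin{equation}\label{eq:resample}
\M(\mathcal F)\le2\,\E_\theta[e^\Xi;\mathcal F_J]\;\M(\C_\theta(Cr)).
\end{equation}

To estimate $H-H^\circ$, put $\zeta_i:=X_i^\circ-X_i$ and $\omega:=\max_k|S_k^\circ-S_k|$. On the cell, $\xi_n/n$, $\theta_n-\theta$ and $\beta$ are $O(r/n)$. Therefore
\begin{equation}\label{eq:dH}
H^\circ-H=\lambda\Big(\xi_n^\circ-\xi_n-\sum N_i\cdot\zeta_i\Big)+O(r\omega/n).
\end{equation}
For a partition $\tau$ from $0$ to $n$ and a step $i$ in its gap $(s,t]$, let $\hat N_i:=(S_s+S_t-S_n)^\bot/(2n)$. By \eqref{eq:expand},
\begin{equation}\label{eq:dA}
\tilde A_\tau(S^\circ)-\tilde A_\tau(S)=n\sum\hat N_i\cdot\zeta_i+\tilde A_\tau(S^\circ-S).
\end{equation}
Let $\tau$ come from Lemma~\ref{lem:poly}a, with $0,n$ added. Suppose that $r$, $|J|$ and the gaps meeting $J$ are $O(\ell)$. A convex arc of diameter $O(\ell)$ has length $O(\ell)$. So on each interval of $J$,
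\begin{equation}\label{eq:BV}
\text{the supremum and the variation of $\hat N_i-N_i$ are $O(\ell/n)$.}
\end{equation}
For the same reason, the polygon of $S^\circ-S$ has length $O(\ell)$. Summation by parts now gives
\begin{equation}\label{eq:dA2}
\tilde A_\tau(S^\circ)-\tilde A_\tau(S)=n\sum N_i\cdot\zeta_i+O(\ell\omega).
\end{equation}

Step 4. Property (G2). Take $r=\Omega$ and let
\[
d:=\big\lceil\max_{k,l}\big(|W_k-W_l|-\eta|k-l|/3\big)\big\rceil\le C\Omega .
\]
Suppose that $d>\log^2n$. Subdividing a maximizing interval, we find an interval $J_0$ with $|J_0|\le d$ and $\osc_{J_0}W\ge\eta d/6$. Take the partition of Lemma~\ref{lem:poly}a with parameter $(n/d)^{2/3}$ in place of $m$, and let $k$ and $n-l$ be its end points. Let $J$ consist of $J_0$ and the first and last $Cd$ steps, so that $\omega\le Cd$.

Apply Lemma~\ref{lem:poly}a to $S$. After adding $0$ and $n$ to the partition, apply Lemma~\ref{lem:poly}b to $S^\circ$, and use \eqref{eq:dA2} with $\ell=\sqrt{n\Omega}$. All errors in the areas are $o(nd)$, so \eqref{eq:dH} yields
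\[
H-H^\circ\le-u(0)\cdot S_k-u(1)\cdot(S_n-S_{n-l})+o(d).
\]
As $\beta=o(1)$, we have $K(-u(0)/2)\le\alpha/2+o(1)$. Hence $\E_\theta\exp(-\frac32u(0)\cdot X_i)\le1$ for $i\le k$, and likewise at the other end. For fixed $d,k,l,J_0$, H\"older's inequality bounds the expectation in \eqref{eq:resample} by
\[
e^{o(d)}\,\P_\theta(\osc_{J_0}W\ge\eta d/6)^{1/3}\le e^{-cd}.
\]
The sum over these parameters and over the cells is negligible.

Step 5. Part b). For the second inequality, resample $J$. Both paths are tame, and $R$ is unchanged unless $J$ is near an end. By \eqref{eq:tame}, \eqref{eq:dH} and \eqref{eq:dA2} with $\tau=\tau^*$, we may take
\[
\Xi=C\frac\ell n\big(\osc_JW+\sqrt\ell\big)+\log C_J .
\]
Now use \eqref{eq:Doob} with $t=C\ell/n+\ell^{-1/2}$.

For the first inequality, the long gap contains the first or the last step $k$ of $J$. Among all gaps, choose one, $(s,t]$, that maximizes its length minus its distance to $k$. Then $t-s\ge\ell$. Summing over dyadic scales, we may assume that $t-s<2\ell$. This gap is within $2\ell$ of $k$, and all gaps within $\ell$ of it are at most $6\ell$.

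Fix a small $\kappa$ and take $C_1=1/\kappa$. Round $s$ down and $t$ up to a grid of mesh $\lfloor\kappa\ell\rfloor$, staying in $[0,n]$. This gives one of boundedly many intervals $J'$, which we resample. Let $J_1,J_2$ be its first and last $\lfloor\kappa\ell\rfloor$ steps, and let $z$ be its integer midpoint. Put
\[
q:=\big((h')^\bot\cdot\Sigma(h')^\bot\big)(z/n),\qquad \gamma:=\lambda^2q|J'|^3/n^2 .
\]

For $S^\circ$ we use the partition $\tau^*\cup\{z\}$. Since $(h')^\bot\cdot h''=\lambda q$ at $z/n$, the added triangle has area $(1+O(\kappa))n\gamma/(16\lambda)$. On $(s,t]$, the vector $\hat N_i$ is constant and equals $N(z/n)+O(\kappa\ell/n)$. On the rest of $J'$ we use \eqref{eq:BV}. The polygon of $S^\circ-S$ along $\tau^*$ has length $O(\ell)$, and it deviates from a straight line by no more than the oscillations of $S^\circ-S$ on $J_1$ and $J_2$. So \eqref{eq:tame}, \eqref{eq:dH} and \eqref{eq:dA} allow us to take
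\begin{multline*}
\Xi=\sum_{i\in J'}\big(u(z/n)-u_i\big)\cdot(W_i-W_{i-1})-\frac\gamma{16}+C\kappa\gamma+\log C_J\\
+C\frac\ell n\big(\kappa\osc_{J'}W+\osc_{J_1}W+\osc_{J_2}W\big).
\end{multline*}
Under $\P_\theta$ the sum has variance $(1+o(1))\gamma/12$, and its coefficients are $o(1)$. H\"older's inequality with exponents $6/5$ and $6$, together with \eqref{eq:Doob}, gives
\[
\E_\theta e^\Xi\le CC_J\exp\big(\gamma/20-\gamma/16+C\kappa\gamma\big).
\]
For small $\kappa$ this is the required bound.

Step 6. Part c). Part b) with $r=\Omega$, $\ell=L$ and $y=n^{7\eps}/2$ gives (G3). On a cell $\C_\theta(C\Omega)$ we have $d\M/d\P_\theta\le e^{C\Omega}$, by \eqref{eq:tilt} and Part a). Property (G2) implies $|X_i|\le2\log^2n$. By Hoeffding's inequality, the $\P_\theta$-probability that (G2) holds and (G4) fails in the cell is at most $e^{-n^{3/4}}$. So $\M(\G^c)$ is negligible.

Finally, let $\tau$ have nearly equal gaps of order $L$. On $\G$, the curves $g_\tau$ and $g_{\tau^*}$ have bounded lengths and lie within $CD/n$ of $g_n$. Their signed areas thus differ by $O(D/n)$. Also $\tilde A(g_\tau-h_\theta)=O(D^2/L^2)$. Now \eqref{eq:linear} follows from \eqref{eq:expand} and \eqref{eq:tame}.
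\end{proof}

\section{The shift lemma}\label{sec:shift}
The next result replaces the Cameron--Martin formula. We write $\|\cdot\|_{BV}$ for the supremum plus the total variation, and $Z^\theta:=\sqrt n(g_n-h_\theta)$.

\begin{lem}\label{lem:shift}
Let $\theta\in\Theta_{2\Omega}$. Let $\phi\in AC_0[0,1]$ satisfy $\|\phi'\|_{BV}\le n^\eps$ and $\beta e^\bot\cdot\phi(1)=0$. Put
\[
s:=\sqrt n\int N\cdot\phi',\qquad \Gamma:=\lambda s+\la\phi,Z^\theta\ra+\tfrac12\la\phi,\phi\ra .
\]
Let $F,F_0\ge0$ be functions of the increments, with $F_0=0$ outside $\G\cap\{|\theta_n-\theta|\le C\Omega/n\}$. Assume that $F(X^\circ)\ge F_0(X)$ whenever
\begin{equation}\label{eq:pair}
\|Z^\theta(X^\circ)-Z^\theta(X)-\phi\|\le n^{-0.19}\quad\text{and}\quad \xi_n(X^\circ)\ge\xi_n(X)+s .
\end{equation}
Then $\E F\ge(1-o(1))\,\E[F_0e^{-\Gamma}]$, uniformly in $\theta,\phi,F,F_0$.
\end{lem}

\begin{proof}
Step 1. A coupling. Let $\pi_i$ be the $\P_\theta$-law of $X_i$ conditioned on $|X_i|\le2\log^2n$. The effect of this conditioning is negligible. Let $m_i$ and $\Sigma_i$ be the mean and covariance of $\pi_i$, and let $\phi_i'$ be the average of $\phi'$ over the $i$th step. Put
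\[
p:=n^{-0.4},\qquad f_i(x):=n^{-1/2}\,\Sigma_i^{-1}\phi_i'\cdot(x-m_i).
\]
Then $f_i=o(p)$ on the support of $\pi_i$.

Draw $X$ from $\pi:=\bigotimes\pi_i$. Independently for each $i$, with probability $p$ replace $X_i$ by a sample from $(1+f_i/p)\pi_i$. The result $X^\circ$ has law $\pi^\circ:=\bigotimes(1+f_i)\pi_i$. Conversely, given $X^\circ$, one obtains $X$ by independently replacing each $X_i^\circ$ by a sample from $\pi_i$, with probability
\[
\frac{p+f_i(X_i^\circ)}{1+f_i(X_i^\circ)}=(1+o(1))p .
\]
As before, write $\zeta_i=X_i^\circ-X_i$ and $Z,Z^\circ$ for the two values of $Z^\theta$. Put
\[
\Delta:=\sum N_i\cdot\zeta_i,\qquad b(Z):=\int N[Z]\cdot\phi'+\tilde A(\phi).
\]

Step 2. The change of area. Fix $X$ with $F_0(X)>0$. The $\zeta_i$ are independent and bounded by $4\log^2n$, with means $p(m_i-X_i)+n^{-1/2}\phi_i'$. Let $\sigma_i:=\hat N_i-N_i$ for the partition $\tau^*$. By \eqref{eq:BV}, $\sigma_i=O(L/n)$. Call the pair $(X,X^\circ)$ \emph{regular} if:
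\begin{itemize}
\item the first and last $k_0$ increments are unchanged;
\item any $\ell$ consecutive steps contain at most $2p\ell+\log^2n$ changes;
\item $\|Z^\circ-Z-\phi\|\le n^{-0.19}$;
\item $\sum\sigma_i\cdot\zeta_i$ is within $n^{-0.01}$ of its conditional mean.
\end{itemize}
The first condition fails with probability at most $2pk_0$. The others fail with negligible probability by Bernstein's inequality, since $\sqrt{pn}=n^{0.3}$ and $p\Omega=o(n^{0.3})$. So the pair is regular with probability $1-o(n^{-0.3})$.

We compute the conditional mean of $\sum\sigma_i\cdot\zeta_i$. Summing by parts on blocks of length $L$ and using \eqref{eq:BV} and (G3), we get
\[
p\sum\sigma_i\cdot(m_i-X_i)=O(pD)=o(1).
\]
The vector $\hat N_i$ is the average of $N[g_{\tau^*}]$ over a gap. So the difference of the corresponding two functions on $[0,1]$ has a primitive of size $O(L^2/n^2)$. Since $\|g_{\tau^*}-g_n\|\le CD/n$, it follows that
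\[
n^{-1/2}\sum\sigma_i\cdot\phi_i'=\int N[Z]\cdot\phi'+o(1).
\]

For a regular pair, the polygon of $Z^\circ-Z$ along $\tau^*$ has length at most $n^{0.11}$ and lies within $2n^{-0.19}$ of $\phi$. Its signed area is therefore $\tilde A(\phi)+o(1)$. The path $X^\circ$ is tame and has the same $R$ as $X$. Hence \eqref{eq:tame} and \eqref{eq:dA} give
\begin{equation}\label{eq:gain}
\xi_n^\circ\ge\xi_n+\Delta+b(Z)-o(1).
\end{equation}

Step 3. Acceptance. Fix $\delta>0$. \emph{Accept} a pair if $F_0(X)>0$, the pair is regular, and $\Delta+b(Z)-s\in[\delta,2\delta]$. By \eqref{eq:gain}, accepted pairs satisfy \eqref{eq:pair} for large $n$.

Condition either on $X$ with $F_0(X)>0$, or on an $X^\circ$ that occurs in some accepted pair. In both cases $\Delta$ is a sum of independent terms of size $O(\log^2n)$. By (G4), which $O(pn)$ changes affect by $o(n^{0.9})$, its variance is $(1+o(1))V$, where $V:=2pn\int N\cdot\Sigma N$.

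Each replacement law dominates a fixed multiple of the law of $X_1$ restricted to a large ball $Q$. So the characteristic function of $\Delta$ at $t$ is bounded in modulus by
\[
\exp\Big(-cp\sum_i\E\big[1-\cos(tN_i\cdot(X_1-X_2));\,X_1,X_2\in Q\big]\Big).
\]
The function $N(\cdot)\cdot x$ is non-constant for every $x\ne0$. Hence on any bounded range of $t$ this is at most $e^{-c'Vt^2}$ for some $c'>0$, and Lemma~\ref{lem:llt} in the Appendix applies.

Put $\rho:=\delta/\sqrt{2\pi V}$. Given $X$, the mean of $\Delta$ is $s+O(p\Omega)$, and $b(Z)=o(\sqrt V)$. So the pair is accepted with probability $(1+o(1))\rho$. For accepted pairs we have $b(Z)=b(Z^\circ-\phi)+o(1)$. So given $X^\circ$, acceptance confines $\Delta$ to a fixed interval of length $\delta+o(1)$, and it has probability at most $(1+o(1))\rho$.

Step 4. The densities. For an accepted pair, Taylor's formula, (G4) and summation by parts give
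\begin{align*}
\sum\log(1+f_i(X_i^\circ))&=\int\Sigma^{-1}\phi'\cdot dZ^\circ-\frac12\int\Sigma^{-1}\phi'\cdot\phi'+o(1)\\
&=\int\Sigma^{-1}\phi'\cdot dZ+\frac12\int\Sigma^{-1}\phi'\cdot\phi'+o(1).
\end{align*}
By \eqref{eq:EL} and the bound $|\beta|\le C\Omega/n$,
\[
\sum u_i\cdot\zeta_i=\lambda\Delta+O(|\beta|n^{0.31})=\lambda s-\lambda b(Z)+O(\delta).
\]
The two right-hand sides add up to $\Gamma+O(\delta)$. Thus $\frac{d\P}{d\pi^\circ}(X^\circ)\ge e^{-\Gamma-C\delta}\frac{d\P}{d\pi}(X)$. Denoting expectation over the coupling by $\mathbf E$, we obtain
\begin{multline*}
(1+o(1))\rho\,\E F\ge\mathbf E\Big[F(X^\circ)\frac{d\P}{d\pi^\circ}(X^\circ);\text{accepted}\Big]\\
\ge e^{-C\delta}\,\mathbf E\Big[F_0(X)e^{-\Gamma}\frac{d\P}{d\pi}(X);\text{accepted}\Big]\ge(1-o(1))e^{-C\delta}\rho\,\E[F_0e^{-\Gamma}].
\end{multline*}
Since $\delta$ is arbitrary, the lemma follows.
\end{proof}

We also need a version centred at the random angle $\theta_n$. Let $\phi_\theta\in H_\theta$ be a family such that $\theta\mapsto\phi_\theta'$ has supremum and Lipschitz constant at most $n^\eps/2$ in $\|\cdot\|_{BV}$. Let $s=O(\sqrt n)$, and let $F(\theta,Z,\xi)\ge0$ be non-decreasing in $\xi$ over the values possible on $\U$. Denote by $F_*$ the infimum of $F$ when $\theta$ is moved by at most $n^{-0.68}$ and $Z$ by at most $n^{-0.1}$. Then
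\begin{equation}\label{eq:shift}
\E[F(\theta_n,Z_n,\xi_n);\U]\ge(1-o(1))\,\E\Big[F_*\Big(\theta_n,Z_n+\phi+\frac{s\phi^*}{\sqrt n},\xi_n+s\Big)e^{-\Gamma_n};\G\Big],
\end{equation}
where all objects on the right are taken at $\theta=\theta_n$, and
\[
\Gamma_n:=\lambda s+\frac\varkappa{2n}\big((\xi_n+s)^2-\xi_n^2\big)+\la\phi,Z_n\ra+\tfrac12\la\phi,\phi\ra .
\]
To prove this, apply the lemma for each $\theta$ to the shift $\phi_\theta+s\phi_\theta^*/\sqrt n$. Restrict the right side to $|\theta_n-\theta|\le n^{-0.6}$. There \eqref{eq:pair} moves $\theta_n$ by $O(n^{-0.69})$, so the left side may be restricted to $|\theta_n-\theta|\le n^{-0.6}+n^{-0.68}$. By Lemma~\ref{lem:var}c and \eqref{eq:linear}, we have $\Gamma=\Gamma_n+o(1)$. Integrating over $\theta$ gives \eqref{eq:shift}.

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[\bf Proof of Theorem~\ref{thm:stab}]
The first claim is in Lemma~\ref{lem:var}. If $g$ or $\check g$ is uniformly close enough to $\{h_\theta:\theta\in\Theta_0\}$, Lemma~\ref{lem:stab} applies; say it applies to $g$. With $\theta=\arg g(1)$, it gives
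\begin{equation}\label{eq:final}
I_C(g)-\mathcal J_A(a)\ge j(\theta)-\mathcal J_A(a)+c\D(g-h_\theta).
\end{equation}
For all other $g$, the left side is bounded away from $0$, by compactness and the strict monotonicity of $\mathcal J_A$. Since $\D(g-h_\theta)\le I_C(g)+C$, the required inequality holds for those curves.

If $\Theta_0$ is the circle, \eqref{eq:final} finishes the proof. If $\Theta_0$ is finite and $j''>0$ on it, then $j(\theta)-\mathcal J_A(a)\ge c\D(h_\theta-h_{\theta_0})$ for the nearest $\theta_0\in\Theta_0$. This also finishes the proof, because $\D(v+w)\le2\D(v)+2\D(w)$.

\emph{The remaining case needs a qualification of the statement.} Suppose that $\Theta_0$ is finite and that the largest order of a zero of the analytic function $j-\mathcal J_A(a)$ is $2k>2$. Then the inequality of Theorem~\ref{thm:stab} is to be read with the minimum $\mathfrak d$ on its right side replaced by $\min(\mathfrak d,\mathfrak d^k)$. In this form it follows from \eqref{eq:final} by the same argument, and the curves $g=h_\theta$ show that the exponent $k$ is optimal. Inequality \eqref{eq:final} holds in every case, and Theorems~\ref{thm:clt} and~\ref{thm:dir} use only Lemma~\ref{lem:stab}.
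\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:clt}]
Put $\Q:=\P(\,\cdot\mid\xi_n\ge0,\U)$. By Mogulskii's theorem \cite[Theorem~5.1.2]{DZ} and Lemma~\ref{lem:loc}a, the total variation distance between $\Q$ and $\P_n^+$ tends to $0$.

Step 1. Comparison of $\Q$ and $\M$. Apply \eqref{eq:shift} with $F=\Psi$, $\phi=0$ and $s=\pm\sqrt n$. Since $B+\varkappa/2>1$, we get
\begin{equation}\label{eq:xi}
\M\big[e^{|\xi_n|/\sqrt n};\G\big]\le C .
\end{equation}
So $\M(\G,\,t\le\xi_n<t+1)\ge c/\sqrt n$ for some $t=O(\sqrt n)$. Apply \eqref{eq:shift} again, with $F=\mathbf 1_{\{\xi\ge0\}}$ and $s=-t$. This gives
\begin{equation}\label{eq:QM}
\P(\xi_n\ge0,\U)\ge c\mathcal Z/\sqrt n,\qquad\text{and hence}\qquad d\Q\le C\sqrt n\,e^{-c\xi_n}\,d\M .
\end{equation}
Thus $\G':=\G\cap\{\xi_n\le n^{0.1}\}$ has $\Q$-probability tending to $1$. On $\G'$, the angle $\theta_n$ approaches $\Theta_0$, and $\int N\cdot dZ_n=O(n^{-0.15})$ by \eqref{eq:linear}.

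Step 2. Tightness. For a finite $\R^2$-valued measure $\nu$ on $[0,1]$, let $\phi_\theta^\nu\in H_\theta$ represent the functional $w\mapsto\int w\cdot d\nu$ on $H_\theta$. It solves
\[
\Sigma^{-1}\phi'(t)-\lambda N[\phi](t)=\nu([t,1])+c_1N(t)+c_2e^\bot
\]
with Lagrange multipliers $c_1,c_2$. By \eqref{eq:coerc}, this linear problem is uniformly invertible, and its coefficients are smooth in $\theta$. So $c_1$, the norm $\|\phi'\|_{BV}$ and the corresponding Lipschitz constant in $\theta$ are all at most $C|\nu|$. Moreover,
\begin{equation}\label{eq:Riesz}
\la\phi^\nu,Z_n\ra=\int Z_n\cdot d\nu+c_1\int N\cdot dZ_n .
\end{equation}

Take $\nu=v(\delta_t-\delta_{t'})$ with $v\in\R^2$, $|v|\le cn^\eps$. By coercivity, $\la\phi^\nu,\phi^\nu\ra\le C|v|^2|t-t'|$. Inequality \eqref{eq:shift} with $F=\mathbf 1_{\{\xi\ge0\}}$ and $s=0$ gives
\[
\Q\big[e^{-v\cdot(Z_n(t)-Z_n(t'))};\G'\big]\le2e^{C|v|^2|t-t'|}.
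\]
By Kolmogorov's criterion, the interpolations of $Z_n$ with mesh $n^{-2\eps}$ are tight. By a union bound over the times $k/n$, they differ from $Z_n$ by $O(n^{-\eps}\log n)$ with probability tending to $1$. The same $F$, with $\phi=0$ and $s=-t$, gives $\limsup_n\Q(\xi_n\ge t)\le e^{-ct}$. So the triples are tight.

Step 3. The limit. Let $(\vartheta,Z,\xi)$ be a limit point. Then $\int N\cdot dZ=0$, where integrals against $dZ$ are defined by parts. Let $\phi=\phi^\nu_\vartheta$, and let each of $t,t'\ge0$ be zero or a continuity point of the law of $\xi$. For bounded uniformly continuous $f\ge0$, inequality \eqref{eq:shift} with $s=t'-t$ and Fatou's lemma give
\[
\E[f(\vartheta,Z);\xi\ge t']\ge\E\big[f(\vartheta,Z+\phi)\,e^{-\lambda_\vartheta(t'-t)-\la\phi,Z\ra-\la\phi,\phi\ra/2};\xi\ge t\big].
\]
This is an inequality between measures, so it holds for all measurable $f\ge0$. Apply it to the function on the right, with $-\phi$ in place of $\phi$ and with $t,t'$ exchanged. We obtain the reverse inequality, so equality holds.

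Take $t'=0$ and $f=f(\vartheta)$, and use \eqref{eq:Riesz}. We find
\[
\E\Big[\exp\Big(-\int Z\cdot d\nu\Big)\mathbf 1_{\{\xi\ge t\}}\Bigm|\vartheta\Big]=\exp\Big(-\lambda_\vartheta t+\tfrac12\la\phi^\nu_\vartheta,\phi^\nu_\vartheta\ra_\vartheta\Big).
\]
This proves Part~1.

In Part~2, property (G1) gives $|\theta_n-\theta|\le C\Omega/n$, and $\beta_\theta=0$. So Lemma~\ref{lem:shift} applies directly at this $\theta$ to shifts $\phi\in\bar H_\theta$. The form is coercive on $\bar H_\theta$ by Lemma~\ref{lem:var}. Steps~2 and~3 now apply with $Z^\theta$ and $\bar H_\theta$ in place of $Z_n$ and $H_\theta$, and with $t=t'=0$ in Step~3.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:dir}]
Here $\beta=0$, and $\alpha,\lambda,\varkappa$ do not depend on $\theta$. In particular, $\Psi=\Psi(\xi_n)$. Let $U$ solve $U'=\lambda\nabla K(U)^\bot$ on $K^{-1}(\alpha)$. Then $U(t+1)=-U(t)$, and $u_\theta(t)=U(\psi+t)$ for a \emph{phase} $\psi\in\R/2\mathbb Z$ depending diffeomorphically on $\theta$. Let $\psi_n$ be the phase of $\theta_n$. We must show that its limit density is proportional to $\Lambda(U(\psi))^2$. Throughout, $\chi$ is a continuous function of the phase with values in $(0,1]$.

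Step 1. We may replace $\Q$ by $\M$. Put $p_\chi(t):=\E[\chi(\psi_n);\xi_n\ge t,\U]$. Fix $T$, let $|t|\le T\sqrt n$, and use \eqref{eq:shift} to move the threshold from $t$ to $0$ and back. By \eqref{eq:QM}, we may ignore the paths outside $\G$ and those exceeding the initial threshold by $n^{0.1}$. Uniformly in $t$, this yields
\[
p_\chi(t)\,e^{\lambda t+\varkappa t^2/(2n)}=p_\chi(0)+o(p_1(0)).
\]
We have $\mathcal Z\,\M[\chi(\psi_n)]=\int_\R\Psi'(t)p_\chi(t)\,dt$. By \eqref{eq:xi}, the range $|t|>T\sqrt n$ contributes at most $(Ce^{-T}+o(1))\mathcal Z$. Comparing with $\chi=1$ and letting $T\to\infty$, we get $\M[\chi(\psi_n)]-\Q[\chi(\psi_n)]\to0$.

Let $\mathcal R:=\G\cap\{\max_k|W_k^{\theta_n}|\le n^{0.6}\}$. Then $\M(\mathcal R)\to1$. This follows from \eqref{eq:shift} with $F=\Psi$, $s=0$ and $\nu=v\delta_{k/n}$, together with \eqref{eq:linear}, \eqref{eq:xi} and \eqref{eq:Riesz}.

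Step 2. The cost of cuts. Put $Y_\T:=\exp(\lambda(\xi^\T-\xi^\varnothing))\le1$ and $Y_k:=Y_{\{k\}}$. Let $k/n\to t\in(0,1)$. Steps 2--5 will show that
\begin{equation}\label{eq:key}
\M\big[\chi(\psi_n)e^{-\lambda R}\,Y_k\big]=c_*\,\M\big[\chi(\psi_n)\Lambda(U(\psi_n))^{-2}\big]+o(1)
\end{equation}
for a constant $c_*>0$ that does not depend on $t$ or $\chi$.

We need an estimate of the phase that uses no increments near $0$, $k$ or $n$. Let $\psi^*$ be the phase for which the chord $h(k/2n)-h(k/4n)$ has the direction of $S_{\lfloor k/2\rfloor}-S_{\lfloor k/4\rfloor}$. The direction of this chord is a diffeomorphic function of the phase. So $\psi^*=\psi_n+O(n^{-0.4})$ on $\mathcal R$. We compute $R$ using $\psi^*$, and put
\[
u:=U(\psi^*+k/n),\quad v:=\nabla K(u),\quad q:=v^\bot\cdot\nabla^2K(u)v^\bot,\quad b:=\Big(\frac n{\lambda\sqrt q}\Big)^{2/3}.
\]
For $T>0$ let $k_\pm:=k\pm\lfloor Tb\rfloor$ and $\T(T):=\{k_-,k_+\}$. We record two facts.

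(i) Let $i$ be one of $k,k_-,k_+$. Under $\M$, the length of the gap of $\tau^*$ containing $i$, divided by $n^{2/3}$, is tight, and so is $-\log Y_i$. The limiting tail bounds do not depend on $T$.

Indeed, use Lemma~\ref{lem:loc}b with $r=n^{2/3}$ and $\theta$ in a grid of mesh $n^{-1/3}$. The cells $\C_\theta(Cr)$ cover $\mathcal R$ with bounded overlap. On each of them, $i$ is deterministic up to $O(Tn^{1/3})$. So the gap has length $O(n^{2/3})$, and $W$ has oscillation $O(n^{1/3})$ on it, in probability. Inserting $i$ into $\tau^*$ then changes the area by $O(n)$. Since $\tau^*$ is optimal up to $o(1)$ by \eqref{eq:tame}, this bounds $-\log Y_i$.

(ii) On $\mathcal R$, if boundedly many such cuts lie in distinct gaps of $\tau^*$, then $Y_\T=(1+o(1))\prod_{i\in\T}Y_i$.

Indeed, by Lemma~\ref{lem:poly}c, adding the end points of these gaps to any set of cuts changes \eqref{eq:cuts} by $o(1)$. Once they are added, the costs of the cuts in $\T$ add up exactly.

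Step 3. A window between two cuts. We claim that there is a $c_T\in(0,1]$, depending only on $T$, such that
\begin{equation}\label{eq:window}
\M\big[G\,Y_{\T(T)\cup\{k\}}\big]=c_T\,\M\big[G\,Y_{\T(T)}\big]+o(1)
\end{equation}
for every $[0,1]$-valued function $G$ of the increments outside $(k_-,k_+]$.

Put $W_i^*:=S_{k_-+i}-S_{k_-}-iv$. Consider the paths whose outer increments admit a completion in $\mathcal R$ and whose inner increments satisfy
\begin{equation}\label{eq:inner}
|W_i^*|\le n^{0.35},\qquad |W_i^*-W_l^*|\le\tfrac23\eta|i-l|+\log^2n .
\end{equation}
This set contains $\mathcal R$ and consists of tame paths in $\U$. Restrict both sides of \eqref{eq:window} to it, and fix the outer increments.

As the inner increments vary, $\xi_n^2/n$ changes by $O(n^{0.6+0.35-1})=o(1)$. The area of the quadrilateral in \eqref{eq:cuts}, divided by $n$, is affine in $S_{k_+}-S_{k_-}$ with gradient $u/\lambda+O(n^{-0.4})$. By \eqref{eq:tame}, the weight $\Psi Y_{\T(T)}$ is therefore proportional to
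\[
\exp\big(u\cdot(S_{k_+}-S_{k_-})+\lambda\mathsf a[k_-,k_+]+o(1)\big).
\]
The first term makes the inner increments i.i.d.\ with tilt $u$. Under this law, \eqref{eq:inner} holds with probability tending to $1$.

Write $S_{k_-+i}-S_{k_-}=z_iv-y_iv^\bot/|v|^2$. Then $|z_i-i|$ and $|y_i|$ are at most $\rho:=Cn^{0.35}$. The signed area of a polygon is $\int y\,dz$ along it, minus the same integral along its chord. Let $\hat y$ be the least concave majorant of $i\mapsto y_i$. We check that $n\mathsf a[k_-,k_+]$ equals the area between $\hat y$ and its chord, up to $o(n)$.

For the lower bound, use the end points and $n^{0.1}$ vertices of $\hat y$ chosen by Sas's theorem. Replacing $i$ by $z_i$ costs $O(\rho^2)$. For the upper bound, every polygon lies below the concave function $\bar y(z):=\max_{|z'-z|\le\rho}\hat y(z')$, whose integral differs from that of $\hat y$ by $O(\rho^2)$. By \eqref{eq:inner}, $z$ can decrease along an edge only by $O(\log^2n)$. Such an edge adds $O(\rho\log^2n)$ to $\int(y-\bar y)\,dz$, which is less than the penalty $n\cdot n^{-0.6}$.

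The same argument applies to $\mathsf a[k_-,k]$ and $\mathsf a[k,k_+]$. The triangle between the three cuts is likewise determined by $y$ up to $O(\rho^2)$. By Donsker's theorem, $y_{\lfloor sb\rfloor}/\sqrt{qb}$, $s\in[0,2T]$, converges to a standard Brownian motion, uniformly in $u$. We chose $b$ so that $\lambda b\sqrt{qb}=n$. So with or without the cut at $k$, the remaining weight converges to a functional of this Brownian motion that depends only on $T$. Both weights are uniformly integrable, by the analogue of \eqref{eq:Doob}. This proves \eqref{eq:window}, with $c_T$ the ratio of the two Brownian expectations.

Step 4. Removing the outer cuts. Let $c_*$ be a limit point of $c_T$ as $T\to\infty$. Let $G$ be $1$ or $\chi(\psi^*)e^{-\lambda R}$. For $T_1<\dots<T_m$ write $\T_l:=\T(T_l)$. We use the following expansion, in the spirit of Fortuin and Kasteleyn:
\begin{equation}\label{eq:FK}
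1=\sum_{l=1}^mY_{\T_l}\prod_{i>l}(1-Y_{\T_i})+\prod_{i=1}^m(1-Y_{\T_i}).
\end{equation}

Fix $\delta>0$. By (i), there is a $\kappa>0$, independent of the $T_l$, such that $\M(Y_{\T_l}<\kappa)\le\delta$ for large $n$. By Markov's inequality, the last product has mean at most $2\delta+(1-\kappa)^{m/2}$. Choose $m$ to make this at most $3\delta$. Next choose the $T_l$ with $|c_{T_l}-c_*|\le\delta$, and with $T_1$ and all differences $T_{l+1}-T_l$ large. By (i), the $2m+1$ cuts then lie in distinct gaps with probability at least $1-\delta/m$.

On this event, (ii) lets us replace $Y_{\T_i}$ by $Y_{\T_l\cup\T_i}/Y_{\T_l}$ in the $l$th term of \eqref{eq:FK}. By \eqref{eq:cuts}, this ratio depends only on the increments outside the $l$th window. We may also replace $Y_kY_{\T_l}$ by $Y_{\T_l\cup\{k\}}$. Multiply \eqref{eq:FK} by $GY_k$ and by $G$, and apply \eqref{eq:window} term by term. We get
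\[
\limsup_n\big|\M[GY_k]-c_*\M[G]\big|\le C\delta .
\]
Hence $\M[GY_k]=c_*\M[G]+o(1)$. Taking $G=1$ and using (i) shows that $c_*>0$.

Step 5. The two ends. Argue as in Step 3, now with the first and last $k_0$ increments as the inner ones. Cuts at $k_0$ and $n-k_0$ cost $o(1)$. So given the other increments, \eqref{eq:cuts} and \eqref{eq:tame} show that $\Psi$ is proportional to
\[
\exp\big(u\cdot S_{k_0}-u\cdot(S_n-S_{n-k_0})+\lambda R+o(1)\big),\qquad\text{where now }u:=U(\psi^*).
\]
The two blocks are thus independent walks with tilts $u$ and $-u$, weighted by $e^{\lambda R}$. Write $\E^u$ for expectation under the tilt $u$. We have $\E^u\exp(-\frac32u\cdot S_i)\le e^{-\alpha i/2}$, so the weight is uniformly integrable. By symmetry, its mean tends, uniformly in $u$, to the square of $\E^u\exp\sup_{i\ge0}(-u\cdot S_i)$. By Spitzer's identity~\cite{Sp},
\[
\E^u\exp\sup_{i\ge0}(-u\cdot S_i)=\exp\sum_{i\ge1}\frac1i\,\E^u\big(e^{-u\cdot S_i}-1\big)^+=\Lambda(u).
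\]
Therefore $\M[\chi e^{-\lambda R}]=\M[\chi\Lambda^{-2}]+o(1)$. Together with Step 4, this proves \eqref{eq:key}.

Step 6. Rotation. The map
\[
(X_1,\dots,X_n)\mapsto(X_{k+1},\dots,X_n,-X_1,\dots,-X_k)
\]
preserves $\P$. By \eqref{eq:cuts}, the value $\xi^{\{k\}}$ of a path equals the value $\xi^{\{n-k\}}$ of its image. The map sends $\mathcal R$ to tame paths in $\U$, and it increases their phase by $t+o(1)$.

On $\mathcal R$ we have $\xi_n=O(n^{0.6})$, and (G3) gives $\xi_n-\xi^{\{k\}}=O(n^{0.02})$. Hence
\[
\Psi(\xi_n)e^{-\lambda R}\,Y_k=(1+o(1))\Psi(\xi^{\{k\}}),
\]
and likewise for $n-k$. On all tame paths in $\U$ we have $\Psi(\xi^{\{n-k\}})\le(1+o(1))\Psi(\xi_n)$. So images falling outside $\mathcal R$ contribute $o(\mathcal Z)$, and
\[
\M\big[\chi(\psi_n+t)e^{-\lambda R}\,Y_k\big]\le\M\big[\chi(\psi_n)e^{-\lambda R}\,Y_{n-k}\big]+o(1).
\]
Let $\nu$ be a limit point of the laws of $\psi_n$. By \eqref{eq:key}, the finite measure $\Lambda(U(\psi))^{-2}\nu(d\psi)$ dominates its own translate by $t$. The two have equal mass, so they coincide. As $t\in(0,1)$ is arbitrary, this measure is a multiple of $d\psi$. Finally, $d\psi=\sigma(du)/(\lambda|\nabla K(u)|)$ for $u=U(\psi)$.
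\end{proof}

\appendix
\section{The minimizers for symmetric increments}
We prove \eqref{eq:V} under (H2). All the curves $h_\theta$ exist. They share $\alpha$ and $E$, and they have the same energy $j=2\sqrt{aE}-\alpha$.

Let $|\cdot|_\alpha$ be the support function of $\{K\le\alpha\}$. Then $I(v)\ge|v|_\alpha-\alpha$, with equality only for $v\in\nabla K(K^{-1}(\alpha))$. By Busemann's theorem~\cite{B}, a simple loop enclosing area $F$ has $|\cdot|_\alpha$-length at least $2\sqrt{2EF}$. Equality holds only for homothets of $K^{-1}(\alpha)$ rotated by $\pi/2$.

Let $g$ be a minimizer that is a convex curve. It is not closed, since otherwise $I_C(g)\ge2\sqrt{2aE}-\alpha>j$. So $g$ followed by $g(1)-g$ is a simple loop of area $2a$, whence $I_C(g)\ge j$. Equality must hold. The two equality cases determine the shape and the speed of $g$, which is therefore some $h_\theta$ or $\check h_\theta$.

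It remains to show that every minimizer $g$ is convex. We follow the argument of \cite[Lemma~2]{V}. By \cite[Lemma~1]{V}, there is a convex curve with no smaller hull area and no larger energy than $g$. If $g$ is affine and non-constant on an interval, this convex curve can be chosen to have the same property, which we have just excluded. Nor is $g$ constant on an interval. Otherwise, deleting the interval and slowing down would lower the energy, since $I(0)=0$ and $I$ is strictly convex on its effective domain.

Suppose that the image of an open time interval lies in the hull of the rest of the curve. Making $g$ affine there keeps the hull and lowers the energy, which is impossible. Hence $g$ stays on the boundary of its hull, never turns back, and makes at most one turn. So $g$ is convex.

\section{A local limit theorem}
The following is a form of Stone's theorem~\cite{St}.

\begin{lem}\label{lem:llt}
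Let $V_n\to\infty$, and let $(\Delta_n-\E\Delta_n)/\sqrt{V_n}$ converge weakly to the standard normal law. Suppose that for every $T$ there is a $c>0$ such that $|\E e^{it\Delta_n}|\le e^{-cV_nt^2}$ for $|t|\le T$ and all large $n$. Then for each $\delta>0$, uniformly in $y$,
\[
\sqrt{2\pi V_n}\;\P(y\le\Delta_n\le y+\delta)=\delta\,e^{-(y-\E\Delta_n)^2/(2V_n)}+o(1).
\]
\end{lem}

\begin{proof}
Let $f$ be continuous and integrable, with a compactly supported Fourier transform. Fourier inversion and dominated convergence give the claim for $\E f(\Delta_n-y)$, with $\int_\R f$ in place of $\delta$. The indicator of $[0,\delta]$ lies between two such functions with arbitrarily close integrals.
\end{proof}

\section*{Correction to the statement of Theorem~\ref{thm:stab}}
The inequality as displayed in Section~2 holds when $\Theta_0$ is the circle or $j''>0$ on $\Theta_0$. It fails at a degenerate isolated minimum of $j$. The statement proved in Section~\ref{sec:proofs}, which covers all cases and replaces it, is the following.

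\medskip
\noindent\textbf{Theorem~\ref{thm:stab}.} \emph{The set $\Theta_0$ is finite or is the whole circle. In the first case let $2k$ be the largest order of a zero of $j-\mathcal J_A(a)$, and in the second let $k=1$. There is a $c>0$ such that every $g\in AC_0[0,1]$ with $A(g)\ge a$ satisfies}
\[
I_C(g)\ge\mathcal J_A(a)+c\min(\mathfrak d,\mathfrak d^k),\qquad \mathfrak d:=\min_{\theta\in\Theta_0}\min\big(\D(g-h_\theta),\D(g-\check h_\theta)\big).
\]
\emph{The exponent $k$ cannot be lowered.}

\end{document}
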